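\documentclass[11pt,letterpaper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sdnf}{s_{\mathrm{DNF}}}

\title{Exact decision list compression by the polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lovett, Wu and Zhang showed that a decision list of width $w$ is $\eps$-approximated by $(2+\frac1w\log\frac1\eps)^{O(w)}$ of its rules. We find the exact number. For every $w\ge1$ and $0<\eps<1$,
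\[
\max_{n\ge0}\left\{\binom n{\le w}-\lfloor\eps2^n\rfloor\right\}
\]
rules always suffice, and some lists need that many. The same bound holds when the conditions are arbitrary polynomials of degree $w$ over $\F_2$. The proof is a dimension count over an extension field.

We also show that DNFs compress strictly better than decision lists. At a small constant error the optimal number of rules is $4^w2^{\Theta(\sqrt w)}$, while the optimal number of terms in a sub-DNF is $4^w2^{-\Theta(\sqrt{w\log w})}$.
\end{abstract}

\section{Introduction}

A decision list \cite{Rivest} on $N$ boolean variables is a sequence $L=((C_1,v_1),\ldots,(C_m,v_m))$ of \emph{rules}, each made of a condition $C_i$ and a value $v_i$ from some finite set. An input $x$ \emph{hits} the first rule whose condition it satisfies, and $L(x)$ is the value of that rule. The condition $C_m$ is always true, and the last rule is called the \emph{default}. A DNF is the special case in which the conditions are terms (conjunctions of literals), the default value is $0$, and all other values are $1$.

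\paragraph{Size, width and degree.}
The \emph{size} of $L$ is $m$. We say that $L$ has \emph{width} $w$ if every condition is a term with at most $w$ literals. We say that it has \emph{degree} $w$ if every condition has the form $P_i(x)\ne0$, for a polynomial $P_i$ over $\F_2$ of degree at most $w$. Lists of width $w$ have degree $w$. So do lists whose conditions are conjunctions of $w$ parities, or decision trees of depth $w$.

\paragraph{Decision list approximation.}
One function \emph{$\eps$-approximates} another if they differ with probability at most $\eps$ on a uniform input. How many rules are needed to approximate a list of width $w$? Lovett, Wu and Zhang \cite{LWZ} proved that $(2+\frac1w\log\frac1\eps)^{O(w)}$ of the original rules suffice, and that this is tight up to the constant in the exponent. For constant $\eps$, their proof gives about $85^w$ rules.

We answer the question exactly. Write $\binom n{\le w}=\sum_{j\le w}\binom nj$ and $\binom n{<w}=\sum_{j<w}\binom nj$, and let $\log$ be the logarithm to base $2$. Define
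\[
s(w,\eps):=\max_{n\ge0}\left\{\binom n{\le w}-\lfloor\eps2^n\rfloor\right\}.
\]

\begin{theorem}[Main result]\label{thm:main}
Let $w\ge1$ and $0<\eps<1$.
\begin{enumerate}
\item Every degree-$w$ decision list, and in particular every width-$w$ decision list, is $\eps$-approximated by a list of size at most $s(w,\eps)$. That list is obtained by deleting rules and making the last surviving rule the default.
\item There is a width-$w$ decision list that is not $\eps$-approximated by any decision list of size less than $s(w,\eps)$, whatever its conditions.
\end{enumerate}
\end{theorem}

Retaining the original default rule, as \cite{LWZ} does, costs at most one more rule. The maximum defining $s(w,\eps)$ is attained at the least $n$ with $\Pr[\Bin(n,1/2)<w]\le\eps$, and for this $n$ we have $\binom{n-1}w<s(w,\eps)\le\binom nw$ (Claim~\ref{clm:s}). For example, $s(w,1/2)=\binom{2w-1}w$. In the two limiting regimes,
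\begin{equation}\label{eq:asymp}
s(w,\eps)=\begin{cases}
\Theta_\eps\big(2^{2w+z\sqrt{2w}}/\sqrt w\big)&\text{for fixed $\eps$ and }w\to\infty,\\[3pt]
(1+o(1))\,(\log\frac1\eps)^w/w!&\text{for fixed $w$ and }\eps\to0,
\end{cases}
\end{equation}
where $z$ is the number that a standard Gaussian exceeds with probability $\eps$.

The list in part 2 takes many values, as the definition in \cite{LWZ} allows. Restricting to two values helps little: for $\eps<1/4$, some boolean lists of width $w$ need $s(w,4\eps)/O(w+\log\frac1\eps)$ rules (Claim~\ref{clm:boolean}).

\subsection{Truncated hit probabilities}

A degree-$w$ list on $n$ variables has at most $\binom n{\le w}$ rules that are ever hit, since their polynomials are linearly independent. Our main lemma extends this count to any number of variables. A rule hit with probability at least $2^{-n}$ is counted in full, and a rarer rule is counted in proportion. The following is a special case of Lemma~\ref{lem:trunc}.

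\begin{lemma}\label{lem:intro}
Let $p_i$ be the probability that a uniform input hits rule $i$ of a degree-$w$ decision list. Then for every integer $n\ge0$,
\[
\sum_i\min\{2^np_i,1\}\le\binom n{\le w}.
\]
\end{lemma}

\subsection{Applications}

\subsubsection{DNF sparsification}

Let $\sdnf(w,\eps)$ be the least $t$ such that every width-$w$ DNF is $\eps$-approximated by the disjunction of at most $t$ of its terms. Our proof of Theorem~\ref{thm:main} gives $\sdnf(w,\eps)\le s(w,\eps)$. This is asymptotically exact when $\log(1/\eps)/w\to\infty$ (Claim~\ref{clm:smalleps}). At constant error it is not, and a different argument gives the order of the second term in the exponent.

\begin{theorem}\label{thm:dnf}
There are absolute constants $c,C>0$ such that for $w\ge2$ and $C/\log w\le\eps\le1/20$,
\[
2w-C\sqrt{\eps w\log w}\ \le\ \log\sdnf(w,\eps)\ \le\ 2w-c\sqrt{\eps w\log w}.
\]
The lower bound holds for all DNFs that approximate from below, of any width.
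\end{theorem}

So for a small fixed $\eps$ and large $w$, every DNF can be compressed to far fewer than $4^w$ terms, whereas some boolean decision lists need $4^w2^{\Omega(\sqrt w)}$ rules.

\subsubsection{Juntas}

A width-$w$ list with $t$ rules reads at most $wt$ variables, which gives the following.

\begin{corollary}
Every width-$w$ decision list is $\eps$-approximated by a function of at most $w\cdot s(w,\eps)$ variables.
\end{corollary}

\subsubsection{Systems of polynomial equations}

A system of equations can be read as a decision list that searches for a violated equation. Here the bound is exact even though there are only two outcomes.

\begin{corollary}\label{cor:systems}
Every system of equations of degree at most $w$ over $\F_2$ has a subsystem of at most $s(w,\eps)$ equations whose solution set is larger by at most an $\eps$ fraction of the space. For all $w\ge1$ and $0<\eps<1$, this fails with $s(w,\eps)-1$ in place of $s(w,\eps)$.
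\end{corollary}

Theorem~\ref{thm:fields} gives the exact answer for decision lists over any finite field.

\subsection{Proof overview}

\paragraph{General framework.}
Following \cite{LZ,LWZ}, we keep the rules that are hit most often. What remains is to bound the total probability of the others.

\paragraph{A dimension count.}
Identify $\F_2^N$ with the field of order $2^N$. A polynomial of degree $w$ becomes a univariate polynomial whose exponents have at most $w$ ones in binary. Multiply each condition by all univariate polynomials of degree less than $k$. By interpolation, a rule hit by $a$ inputs contributes $\min\{a,k\}$ new dimensions to the span of these products. On the other hand, adding a small number to an exponent changes its leading digits by at most one carry, so the products use few monomials. Comparing the two counts proves Lemma~\ref{lem:intro}.

\paragraph{Bands of terms.}
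In a DNF we may reorder the terms, and we order them greedily. We then group them into bands, within which the hit probability varies by a factor $w^{\Theta(1)}$. Take a random input and erase its coordinates gradually. If the satisfied terms of a band share most of their variables, then they all stop being satisfied within time $O(1/w)$. If they do not, then an isoperimetric inequality gains a remainder term. In both cases the band has small probability. Each band covers $\Theta(\log w)$ dyadic scales, and this is the source of the $\log w$ in Theorem~\ref{thm:dnf}.

\paragraph{Related works.}
Gopalan, Meka and Reingold \cite{GMR} introduced DNF sparsification and proved the bound $(w\log\frac1\eps)^{O(w)}$. They also record Servedio's observation that majority on $2w$ variables gives a lower bound of $4^{w-o(w)}$. Our lower bound for approximation from below refines that example. Lovett and Zhang \cite{LZ} obtained $(1/\eps)^{O(w)}$. The bound of \cite{LWZ} combines mild random restrictions with hypercontractivity, and Rossman \cite{Rossman} sharpened its restriction lemma in his work on shrinkage. We use the same restrictions in Section~\ref{sec:dnf}. Recent work on Friedgut's conjecture \cite{LM,FM} concerns the preceding step, that of approximating a function of small influence by a narrow DNF or decision list.

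The univariate description of low-degree polynomials is due to Kasami, Lin and Peterson \cite{KLP}. Bounding the dimension of a product of two codes is a classical device \cite{vLW}, and Kopparty \cite{Kopparty} combined the univariate description with auxiliary multipliers to prove circuit lower bounds. The generalized Hamming weights of Reed--Muller codes \cite{Wei,HP} bound the total probability of the \emph{first} $t$ rules. We bound that of the \emph{most probable} $t$ rules, which is what makes the answer independent of $N$. Lemma~\ref{lem:iso} adds a remainder term to the biased edge-isoperimetric inequality (see \cite{KK}), by the standard method of entropy tensorization.

All our results concern the uniform distribution. Unlike \cite{GMR}, we do not construct approximators from above. For DNFs and for two-valued lists of width $w$, we do not determine the optimum exactly.

\paragraph{Paper organization.}
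Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:main}, and Section~\ref{sec:dnf} proves the upper bound in Theorem~\ref{thm:dnf}. The lower bounds are in Section~\ref{sec:lower}.

\section{Upper bounds}\label{sec:upper}

The main step works over any finite field, so let $q$ be a prime power. A degree-$w$ list over $\F_q$ has inputs in $\F_q^N$ and conditions $P_i(x)\neq0$, where $\deg P_i\le w$ and $P_m=1$.

\begin{definition}[Hit sets]
The hit set of rule $i$ is
\[
A_i:=\{x\in\F_q^N: P_1(x)=\cdots=P_{i-1}(x)=0,\ P_i(x)\ne0\}.
\]
\end{definition}

The hit sets partition $\F_q^N$. We will prove the following.

\begin{theorem}\label{thm:compress}
Let $q=2$, and let $J$ index the $s(w,\eps)$ largest hit sets of a degree-$w$ decision list (all of them, if there are fewer). Then $\sum_{i\notin J}|A_i|\le\eps2^N$.
\end{theorem}

An input in $A_j$ with $j\in J$ still hits rule $j$ after the rules outside $J$ are deleted and the last survivor is made the default. So Theorem~\ref{thm:compress} implies part 1 of Theorem~\ref{thm:main}. For a DNF or a system of equations, we keep the terms or equations indexed by $J$. This gives $\sdnf(w,\eps)\le s(w,\eps)$ and the upper bound in Corollary~\ref{cor:systems}.

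\subsection{A dimension count}

Let $\wt(e)$ be the sum of the base-$q$ digits of an integer $e\ge0$. For an integer $1\le k\le q^N$, define
\[
E:=\{0\le e<q^N:\wt(e)\le w\},\qquad
E_k:=\{e+g: e\in E,\ 0\le g<k,\ e+g<q^N\}.
\]

\begin{lemma}\label{lem:dim}
Every degree-$w$ decision list over $\F_q$ satisfies $\sum_i\min\{|A_i|,k\}\le|E_k|$.
\end{lemma}

\begin{proof}
Identify $\F_q^N$ with $\K=\F_{q^N}$ by an $\F_q$-linear bijection. We work in the $\K$-vector space of functions from $\K$ to $\K$. Write $X$ for the identity function, so that $X^{q^N}=X$. Let $W$ be the span of $\{X^u:u\in E_k\}$. Then $\dim W\le|E_k|$.

\emph{Each $P_i$ lies in the span of $\{X^e:e\in E\}$.}
Every coordinate function is $\F_q$-linear, so it equals $\mathrm{Tr}(\theta X)=\sum_{j<N}\theta^{q^j}X^{q^j}$ for some $\theta\in\K$. Hence $P_i$ is a linear combination of functions $X^e$, where $e$ is a sum of at most $w$ numbers from $\{1,q,\ldots,q^{N-1}\}$, with repetitions allowed. Whenever some $q^j$ occurs $q$ times, replace these copies by $q^{j+1}$, or by $1$ if $j+1=N$. This preserves the function and reduces the number of summands. When no replacement is possible, $e\in E$.

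\emph{If $Q\in\K[X]$ has degree less than $k$, then $P_iQ\in W$.}
It suffices to consider $X^{e+g}$ with $e\in E$ and $0\le g<k$. If $e+g<q^N$, then $e+g\in E_k$. Otherwise $X^{e+g}=X^u$ for $u=e+g-(q^N-1)$. Here $1\le u\le g<k$, and $u\in E_k$ because $0\in E$.

\emph{Many of these products are linearly independent.}
Choose $B_i\subseteq A_i$ of size $\min\{|A_i|,k\}$. For $y\in B_i$, let
\[
F_y:=P_i\cdot\prod_{y'\in B_i\setminus\{y\}}(X-y')\ \in W.
\]
Then $F_y(y)\neq0$, and $F_y$ vanishes on $B_i\setminus\{y\}$. It also vanishes on $B_j$ for all $j>i$, since $P_i$ does. Order the points of $\bigcup_iB_i$ by the index $i$. The matrix $(F_y(y'))_{y,y'}$ is then triangular with nonzero diagonal. Hence $\sum_i|B_i|\le\dim W$.
\end{proof}

\subsection{Counting exponents}

\begin{lemma}\label{lem:trunc}
Let $q=2$, $0\le n\le N$ and $b=2^{N-n}$. For every integer $1\le k\le b$ and every degree-$w$ decision list,
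\[
\sum_i\min\{|A_i|,k\}\le b\binom n{<w}+k\binom nw.
\]
\end{lemma}

\begin{proof}
Cut $[0,2^N)$ into the blocks $[ub,(u+1)b)$ for $0\le u<2^n$. We claim that every element of $E_k$ lies in a block with $\wt(u)<w$, or among the first $k$ integers of a block with $\wt(u)=w$. Given this, the lemma follows from Lemma~\ref{lem:dim}.

Consider $e+g\in E_k$, and write $e=ub+r$ with $0\le r<b$. Then $\wt(u)+\wt(r)\le w$. If $\wt(u)=w$, then $r=0$, and $e+g$ is among the first $k$ integers of block $u$. If $\wt(u)<w$, then either $e+g$ lies in block $u$, or it lies in block $u+1$ at offset $r+g-b<k$. In the latter case $\wt(u+1)\le\wt(u)+1\le w$. This proves the claim.
\end{proof}

Taking $k=b$ gives Lemma~\ref{lem:intro}. For $n>N$, first add dummy variables.

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Let $a_1\ge a_2\ge\cdots$ be the sizes of the hit sets, followed by zeros. Put $t=s(w,\eps)$ and $k=a_{t+1}$. We may assume $k\ge1$. Choose $0\le n\le N$ so that $b=2^{N-n}$ satisfies $b/2\le k\le b$. By Lemma~\ref{lem:trunc},
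\[
\sum_{i>t}a_i=\sum_i\min\{a_i,k\}-tk\le b\binom n{<w}+k\left(\binom nw-t\right).
\]
The right side is affine in $k$. By Pascal's rule, its values at $k=b$ and $k=b/2$ are
\[
2^{N-n}\left(\binom n{\le w}-t\right)\qquad\text{and}\qquad2^{N-n-1}\left(\binom{n+1}{\le w}-t\right).
\]
Both are at most $\eps2^N$, by the definition of $s(w,\eps)$.
\end{proof}

Next we locate the maximum in that definition.

\begin{claim}\label{clm:s}
Let $n^*=n^*(w,\eps)$ be the least $n$ with $\binom n{<w}\le\eps2^n$. The maximum defining $s(w,\eps)$ is attained at $n^*$, and
\[
\binom{n^*-1}w<s(w,\eps)\le\binom{n^*}w,\qquad \log\frac1\eps\le n^*\le3\left(w+\log\frac1\eps\right).
\]
\end{claim}

\begin{proof}
Put $c_n=\binom n{\le w}-\eps2^n$, so that $s(w,\eps)=\max_n\lceil c_n\rceil$. We have $c_{n+1}-c_n=\binom n{<w}-\eps2^n$, and $2^{-n}\binom n{<w}=\Pr[\Bin(n,1/2)<w]$ is non-increasing in $n$. So $c_n$ is largest at $n^*$, and $\binom{n^*-1}w<c_{n^*-1}<c_{n^*}\le\binom{n^*}w$. The bounds on $n^*$ follow from
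\[
1\le\binom n{<w}\le2^{w-1}\sum_j\binom nj2^{-j}=2^{w-1}(3/2)^n.\qedhere
\]
\end{proof}

For fixed $\eps$, the Berry--Esseen theorem gives $n^*=2w+z\sqrt{2w}+O_\eps(1)$, and then $\binom{n^*}w$ and $\binom{n^*-1}w$ are both $\Theta_\eps(2^{n^*}/\sqrt w)$. For fixed $w$, we have $n^*=(1+o(1))\log\frac1\eps$. This proves \eqref{eq:asymp}.

\subsection{Larger fields}

Let $0=e_1<\cdots<e_M$ be the elements of $E$, and put $e_{M+1}=q^N$. Call the numbers $\gamma_j=e_{j+1}-e_j$ the \emph{gaps}.

\begin{theorem}\label{thm:fields}
For every degree-$w$ decision list over $\F_q$ on $N$ variables and every $t$, the total size of the $t$ largest hit sets is at least the sum of the $t$ largest gaps. A single list attains equality for all $t$.
\end{theorem}

\begin{proof}
Note that $|E_k|=\sum_j\min\{\gamma_j,k\}$. Define $a_i$ and $k=a_{t+1}$ as above, and assume again that $k\ge1$. Lemma~\ref{lem:dim} gives $\sum_{i>t}a_i\le\sum_j\min\{\gamma_j,k\}-tk$. This is at most the sum of all but the $t$ largest gaps. The $a_i$ and the gaps both sum to $q^N$, so the inequality follows.

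For equality, write $\F_q=\{\xi_0,\ldots,\xi_{q-1}\}$. Identify $x=(\xi_{d_1},\ldots,\xi_{d_N})$ with the integer $\bar x$ whose base-$q$ digits are $d_1,\ldots,d_N$. For $e\in E$ with digits $e^{(1)},\ldots,e^{(N)}$, let $P_e=\prod_j\prod_{a<e^{(j)}}(x_j-\xi_a)$. List these conditions in decreasing order of $e$. We have $P_e(x)\ne0$ exactly when $\bar x$ dominates $e$ digit by digit, and this forces $e\le\bar x$. The largest $e\in E$ with $e\le\bar x$ is found by copying the digits of $\bar x$ from the top and truncating once their sum reaches $w$. So it is dominated by $\bar x$. Hence the hit set of $P_{e_j}$ is $[e_j,e_{j+1})$.
\end{proof}

\section{A sharper upper bound for DNFs}\label{sec:dnf}

In this section $\rho$ is a random restriction with parameter $\alpha\in[0,1)$. Its coordinates are independent, and each equals $*$ with probability $\alpha$, and $0$ or $1$ with probability $\frac{1-\alpha}2$ each. We write $\E_\alpha$ and $\Pr_\alpha$ for this distribution, and $\rho^j$ for $\rho$ with coordinate $j$ replaced by $*$. Differentiating one coordinate at a time gives the Margulis--Russo formula: for any real function $G$ of $\rho$,
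\begin{equation}\label{eq:russo}
\frac{d}{d\alpha}\E_\alpha[G]=\frac1{1-\alpha}\sum_j\E_\alpha\big[G(\rho^j)-G(\rho)\big].
\end{equation}

\subsection{Isoperimetry with a remainder}

Let $\phi(u)=u\ln u$, with $\phi(0)=0$. For $G\ge0$, let $\Ent(G)=\E[\phi(G)]-\phi(\E[G])$.

\begin{fact}[Subadditivity of entropy; see {\cite[Chapter 4]{BLM}}]\label{fct:ent}
On a finite product probability space, $\Ent(G)\le\sum_j\E[\Ent_j(G)]$, where $\Ent_j$ is taken over coordinate $j$ with the other coordinates fixed.
\end{fact}

\begin{lemma}\label{lem:iso}
Let $G$ be a function of $\rho$ with values in $\{0\}\cup[1,\infty)$, such that $G(\rho^j)\ge G(\rho)$ for all $\rho$ and $j$. Put $g(\alpha)=\E_\alpha[G]$, and assume $g(0)>0$. Define
\[
D(\alpha):=\frac1{g(\alpha)}\,\E_\alpha\Big[G(\rho)\sum_j\Big(1-\frac{G(\rho)}{G(\rho^j)}\Big)\Big]\ge0,
\]
where restrictions with $G(\rho)=0$ contribute $0$. Then for $0\le\alpha\le1/2$,
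\[
g(\alpha)\ge g(0)\,(1+\alpha)^{\log(1/g(0))}\exp\Big(\frac17\int_0^\alpha D\Big).
\]
\end{lemma}

\begin{proof}
Put $\pi=\frac{1-\alpha}2$ and $\ell=\ell(\alpha)=\ln\frac2{1+\alpha}=\ln\frac1{1-\pi}$. Fix all coordinates but the $j$-th. Write the values of $G$ at $*,0,1$ as $G_*$, $G_*(1-a_0)$ and $G_*(1-a_1)$, with $a_0,a_1\in[0,1]$. The function $\psi(u)=-\phi(1-u)$ is concave on $[0,1]$ and vanishes at $0$, so it is subadditive. Therefore
\[
\Ent_j(G)=G_*\big[\pi\phi(1-a_0)+\pi\phi(1-a_1)+\psi(\pi a_0+\pi a_1)\big]\le G_*\big[H(a_0)+H(a_1)\big],
\]
where $H(a)=\pi\phi(1-a)+\psi(\pi a)$. We have $H(0)=0$, $H(1)=(1-\pi)\ell$, and
\[
H''(a)=\frac\pi{1-a}-\frac{\pi^2}{1-\pi a}\ge\pi(1-\pi)\qquad(0\le a<1).
\]
Hence $H(a)\le(1-\pi)\ell a-\frac{\pi(1-\pi)}2a(1-a)$.

Now average over the other coordinates and sum over $j$. By \eqref{eq:russo}, the quantities $G_*(a_0+a_1)$ add up to $2g'$. By the definition of $D$, the quantities $\pi G_*[a_0(1-a_0)+a_1(1-a_1)]$ add up to $gD$. Since $\phi(G)\ge0$, Fact~\ref{fct:ent} gives
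\[
-g\ln g\le\Ent(G)\le(1+\alpha)\ell g'-\frac{1+\alpha}4\,gD.
\]
As $\ell'=-1/(1+\alpha)$, this says that $(\ln g/\ell)'\ge D/(4\ell^2)$. Integrating and using $\ell\le\ln2$, we get
\[
\ln g(\alpha)\ge\frac{\ell(\alpha)}{\ln2}\ln g(0)+\frac{\ell(\alpha)}{4\ln^22}\int_0^\alpha D.
\]
Finally, $\ell(\alpha)/\ln2=1-\log(1+\alpha)$, and $\ell(\alpha)\ge\ln\frac43>\frac47\ln^22$.
\end{proof}

\subsection{Bands of terms}

Let $f$ be a width-$w$ DNF, where $w$ exceeds a large absolute constant. We may assume that every term has exactly $w$ literals. To see this, split each shorter term into terms of width $w$, using dummy variables if necessary. After sparsifying, replace each surviving term by the term it came from. This increases neither the size nor the error.

Order the terms $C_1,C_2,\ldots$ greedily, choosing each $C_i$ to maximize
\[
p_i:=\Pr[C_i\wedge\neg C_1\wedge\cdots\wedge\neg C_{i-1}].
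\]
Then $p_1\ge p_2\ge\cdots$. Put $K=\lfloor w^{1/5}\rfloor$.

\begin{definition}[Band]
For a real number $k$, let $\lambda=2^{k-2w}/K$. The band at $k$ is the interval of indices $I=\{i:2\lambda/K<p_i\le\lambda\}$. Its mass is $\eta(k)=\sum_{i\in I}p_i$.
\end{definition}

\begin{lemma}[Band lemma]\label{lem:band}
With absolute implied constants,
\[
\eta(k)=\begin{cases}
O\big((k+\sqrt w)/w\big)&\text{if }0\le k\le w^{3/4},\\
O\big(w^{-1/2}e^{-|k|/(2\sqrt w)}\big)&\text{if }k<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta(k)$, and assume $I\neq\emptyset$. Call $C_i$ a \emph{band term} if $i\in I$, and an \emph{early term} if $i<\min I$. By the greedy choice,
\begin{equation}\label{eq:greedy}
\Pr[\text{$C_i$ holds and no early term holds}]\le\lambda\qquad\text{for all }i\in I.
\end{equation}
A restriction $\rho$ \emph{satisfies} a term if it fixes all the literals of that term to true. Let $Z(\rho)$ be the number of band terms that $\rho$ satisfies. Let $R(\rho)$ be the number of variables common to all of them, with $R(\rho)=0$ if $Z(\rho)=0$. Exactly $R(\rho)$ coordinates $j$ have $Z(\rho^j)=0<Z(\rho)$. So \eqref{eq:russo} gives $\frac d{d\alpha}\Pr_\alpha[Z\ge1]=-\E_\alpha[R]/(1-\alpha)$, and hence
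\begin{equation}\label{eq:budget}
\int_0^1\E_\alpha[R]\,d\alpha\le1.
\end{equation}
The rest of the proof bounds this integral from below in terms of $\eta$.

\emph{Step 1: good restrictions.}
Call $\rho$ \emph{good} if it satisfies no early term and $1\le Z(\rho)\le K$. At $\alpha=0$, the event that $Z\ge1$ and no early term holds has probability $\eta$. By \eqref{eq:greedy}, the expectation of $Z$ times the indicator of this event is at most $|I|\lambda\le\eta K/2$. Markov's inequality now gives $\Pr_0[\text{good}]\ge\eta/2$.

For $i\in I$, let $\chi_i(\rho)=1/Z(\rho)$ if $\rho$ is good and satisfies $C_i$, and let $\chi_i(\rho)=0$ otherwise. Put $\mu_i(\alpha)=\E_\alpha[\chi_i]$. Then
\[
\sum_{i\in I}\mu_i(\alpha)=\Pr\nolimits_\alpha[\text{good}]\le1.
\]
From now on, sums over $i$ range over the indices $i\in I$ with $\mu_i(0)>0$.

\emph{Step 2: isoperimetry.}
Fix the variables of $C_i$ so as to satisfy it, and let $G_i$ be $K\chi_i$, viewed as a function of the remaining coordinates. Its values lie in $\{0\}\cup[1,K]$. Replacing one of these coordinates by $*$ keeps a good restriction good and does not increase $Z$. So Lemma~\ref{lem:iso} applies to $G_i$. Let $g_i$ and $D_i$ be the quantities defined there.

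We have $\mu_i(\alpha)=(\frac{1-\alpha}2)^wg_i(\alpha)/K$. By \eqref{eq:greedy}, $g_i(0)\le K2^w\lambda=2^{k-w}$. Therefore, for $\alpha\le1/2$,
\begin{equation}\label{eq:growth}
\mu_i(\alpha)\ge\mu_i(0)\,\theta(\alpha)\,Q_i(\alpha),
\end{equation}
where
\[
\theta(\alpha):=(1-\alpha^2)^w(1+\alpha)^{-k},\qquad Q_i(\alpha):=\exp\Big(\frac17\int_0^\alpha D_i\Big).
\]
Let $Y(\alpha)=\sum_i\mu_i(0)Q_i(\alpha)$. By Step 1 and \eqref{eq:growth}, we have $Y\ge\eta/2$ and $\theta Y\le1$.

\emph{Step 3: a small remainder forces many common variables.}
Let $V_i$ be the set of variables of $C_i$. Suppose that $\rho$ is good and satisfies $C_i$. For $j\notin V_i$, the quantity $1-G_i(\rho)/G_i(\rho^j)=1-Z(\rho^j)/Z(\rho)$ is the fraction of satisfied band terms that contain variable $j$. Let $i'$ range over the satisfied band terms. Since $|V_i|=|V_{i'}|=w$,
\[
\sum_{j\notin V_i}\Big(1-\frac{G_i(\rho)}{G_i(\rho^j)}\Big)=\frac1{Z(\rho)}\sum_{i'}|V_{i'}\setminus V_i|=\frac1{Z(\rho)}\sum_{i'}|V_i\setminus V_{i'}|\ge\frac{w-R(\rho)}K.
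\]
Multiplying by $\chi_i$ and averaging gives $\E_\alpha[\chi_iR]\ge\mu_i(\alpha)\max\{w-KD_i(\alpha),0\}$. Now use $\sum_i\chi_i\le1$, the bound \eqref{eq:growth}, and the identity $D_iQ_i=7Q_i'$. We obtain
\begin{equation}\label{eq:diff}
\E_\alpha[R]\ge\sum_i\mu_i(0)\,\theta\,Q_i\cdot(w-KD_i)=\theta\cdot(wY-7KY').
\end{equation}

\emph{Step 4: integration.}
Put $\alpha_0=w^{-1/4}$ and $h(\alpha)=e^{-\alpha\sqrt w}\theta(\alpha)$. Since $k\le w^{3/4}$, on $[0,\alpha_0]$ we have
\[
-\frac{h'}h=\sqrt w+\frac{2\alpha w}{1-\alpha^2}+\frac k{1+\alpha}\le5w^{3/4}\le\frac w{14K}.
\]
Multiply \eqref{eq:diff} by $e^{-\alpha\sqrt w}\le1$, apply \eqref{eq:budget}, and integrate by parts:
\[
1\ge\int_0^{\alpha_0}h\cdot(wY-7KY')\ge\int_0^{\alpha_0}(wh+7Kh')Y-7Kh(\alpha_0)Y(\alpha_0)\ge\frac{w\eta}4\int_0^{\alpha_0}h-7Ke^{-w^{1/4}}.
\]
The last step uses $Y\ge\eta/2$ and $\theta Y\le1$. As $w$ is large, $7Ke^{-w^{1/4}}\le1$, and so
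\[
\eta\le\frac8{w\int_0^{\alpha_0}h}.
\]
We finish with the estimates $\ln(1-\alpha^2)\ge-2\alpha^2$ and $\alpha/2\le\ln(1+\alpha)\le\alpha$. If $k\ge0$, then $h\ge e^{-3}$ on $[0,1/(k+\sqrt w)]$. If $k<0$, then $h\ge e^{-10}e^{|k|/(2\sqrt w)}$ on $[1/\sqrt w,2/\sqrt w]$. Both intervals lie in $[0,\alpha_0]$, and the lemma follows.
\end{proof}

\subsection{Summing over the bands}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dnf}]
Let $k_0=2c\sqrt{\eps w\log w}$, for a small constant $c$. If $C$ is large in terms of $c$, then the hypothesis $C/\log w\le\eps\le1/20$ makes $w$ large and gives $\sqrt w\le k_0\le w^{3/4}$. Keep the terms with $p_i>2^{k_0-2w}/K$. There are at most $K2^{2w-k_0}\le2^{2w-k_0/2}$ of them, as required.

The error is the sum of the remaining $p_i$, which is $\sum_{j\ge0}\eta(k_0-j\delta)$ for $\delta=\log(K/2)=\Theta(\log w)$. Apply Lemma~\ref{lem:band}. There are $O(k_0/\log w)$ summands with a nonnegative argument, and each is $O(k_0/w)$. The other summands are bounded by a geometric series whose sum is $O(1/\log w)$. Since $k_0^2\ge w$, the error is $O(k_0^2/(w\log w))=O(c^2\eps)$. This is at most $\eps$ if $c$ is small enough.
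\end{proof}

\section{Lower bounds}\label{sec:lower}

For $S\subseteq[n]$, let $x_S=\prod_{j\in S}x_j$, and let $1_S\in\{0,1\}^n$ be the indicator vector of $S$. Let $L_n$ be a list with conditions $x_S$ for all $|S|\le w$, in order of decreasing $|S|$. For $|S|\le w$, the input $1_S$ hits the rule $x_S$.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
Take $n=n^*(w,\eps)$, and give distinct values to the rules of $L_n$. A list of size $t$ takes at most $t$ values, so it differs from $L_n$ on at least $\binom n{\le w}-t$ inputs. An $\eps$-approximator differs on at most $\lfloor\eps2^n\rfloor$ inputs. Hence $t\ge s(w,\eps)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:systems}]
Take the same $n$. For $|S|\le w$, let $P_S=\sum_{T\supseteq S,\,|T|\le w}x_T$ over $\F_2$. For $|U|\le w$, the value $P_S(1_U)$ is the parity of the number of sets $T$ with $S\subseteq T\subseteq U$. This is $1$ exactly when $U=S$. So omitting the equation $P_S=0$ from the system of all these equations creates the new solution $1_S$. At most $\lfloor\eps2^n\rfloor$ of the $\binom n{\le w}$ equations can therefore be omitted.
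\end{proof}

For boolean values we use a counting argument, as in \cite{LWZ}.

\begin{claim}\label{clm:boolean}
For $\eps<1/4$ there is a boolean width-$w$ decision list such that every boolean decision list that $\eps$-approximates it, with terms of any width as conditions, has size at least
\[
\frac{s(w,4\eps)}{50(w+\log\frac1\eps)}.
\]
\end{claim}

\begin{proof}
Let $n=n^*(w,4\eps)$ and $M=\binom n{\le w}$. Then $M\ge s(w,4\eps)$ and $M>4\eps2^n$. The $2^M$ boolean choices of values for $L_n$ realize every pattern on the $M$ inputs of weight at most $w$. A fixed function $\eps$-approximates at most $\binom M{\le M/4}\le2^{0.82M}$ of these lists. Boolean lists of size at most $t$ compute at most $(2\cdot3^n)^t\le2^{3nt}$ functions. So if size $t$ suffices for every choice, then $t\ge0.06M/n$. Claim~\ref{clm:s} bounds $n$ by $3(w+\log\frac1\eps)$.
\end{proof}

We turn to DNFs, beginning with small error.

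\begin{claim}\label{clm:smalleps}
If $\log\frac1\eps\ge4w$, then $\sdnf(w,\eps)\ge\big(1-3w/\log\frac1\eps\big)\,s(w,\eps)$.
\end{claim}

\begin{proof}
Let $n=n^*(w,\eps)$, so that $n\ge\log\frac1\eps\ge4w$. Consider $\bigvee_{|S|=w}x_S$ on $n$ variables. Dropping $x_S$ causes an error at $1_S$, so
\[
\sdnf(w,\eps)\ge\binom nw-\lfloor\eps2^n\rfloor=s(w,\eps)-\binom n{<w}.
\]
Comparison with a geometric series of ratio $w/(n-w)$ gives $\binom n{<w}\le\frac w{n-2w}\binom nw\le\frac{2w}n\binom nw$. Finally, $\binom nw\le\frac43\binom{n-1}w\le\frac43s(w,\eps)$ by Claim~\ref{clm:s}.
\end{proof}

For larger error we take many disjoint copies of a threshold function that is rarely satisfied.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dnf}]
Taking $C$ large, we may assume that $w$ is large and that $\Delta:=\sqrt{\eps w\log w}\ge\sqrt w$. Put
\[
d=\lceil\Delta\rceil,\qquad n=2w-d,\qquad r=\lceil20\eps w/d\rceil.
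\]
Let $b_j=2^{-n}\binom n{w+j}$ and $\tau=\sum_{j\ge0}b_j\le1/2$. Take $u=\lfloor1/\tau\rfloor$ disjoint blocks of $n$ variables each. Let $f$ be the monotone width-$w$ DNF which says that some block has at least $w$ ones.

Let $B$ be the event that exactly one block has at least $w$ ones, and that this block has fewer than $w+r$ ones. Since $b_{j+1}\le(1-d/w)b_j$ and $20\eps\le1$,
\[
\sum_{j\ge r}b_j\le e^{-rd/w}\tau\le e^{-20\eps}\tau\le(1-12\eps)\tau.
\]
Also $u\tau\ge1/2$ and $(1-\tau)^{u-1}\ge1/e$. Therefore
\[
\Pr[B]=u(1-\tau)^{u-1}\sum_{j<r}b_j\ge\frac{12\eps}{2e}\ge2\eps.
\]

Let $f'\le f$ be a DNF with $t$ terms that $\eps$-approximates $f$. Each term $T$ of $f'$ implies $f$, so it contains $w$ positive literals from one block. Hence $\Pr[T\wedge B]\le2^{-n}\binom{n-w}{<r}\le2^{-n}w^r$. The terms of $f'$ must cover a part of $B$ of probability at least $\eps$, so $t\ge\eps2^nw^{-r}$. Since $r\log w\le20\Delta+\log w$, we conclude that
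\[
\log t\ge2w-21\Delta-1-\log(w/\eps)\ge2w-22\Delta.\qedhere
\]
\end{proof}

\end{document}
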